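# Nested triangles and the Banach–Mazur distance in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every planar convex body lies between two homothetic triangles. Fleischer, Mehlhorn, Rote, Welzl and Yap proved that the ratio of the homothety can be kept at most $9/4$, and that the regular pentagon requires $1+\sqrt5/2\approx 2.118$. We lower the upper bound to $13/6\approx 2.167$. The proof moves at most two vertices of a largest inscribed triangle, and it controls the new contact points by a fixed point argument. Whether the pentagon is extremal remains open.

## 1. Introduction

Let $K\subset\mathbb R^2$ be a convex body, that is, a compact convex set with interior points. For a triangle $T\subseteq K$, the *ratio* $\lambda_K(T)$ is the least $\lambda>0$ such that a translate of $\lambda T$ contains $K$. The number
$$d(K)=\min_{T\subseteq K}\lambda_K(T)$$
is the *Banach–Mazur distance* from $K$ to the triangle. We are concerned with its maximum $\lambda(3)$ over all $K$.

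This constant was studied in 1990 by Fleischer, Mehlhorn, Rote, Welzl and Yap [2], in connection with polygon containment and motion planning. They proved
$$1+\tfrac{\sqrt5}{2}\;\le\;\lambda(3)\;\le\;\tfrac94. \tag{1.1}$$
The lower bound is the distance of the regular pentagon; see also Lassak [4]. It is conjectured to be the true value. The survey of Lassak and Szarek [5, Problem 2] asks more generally whether it is the largest distance between any two planar convex bodies. For that quantity, Brodiuk, Palko and Prymak [1] obtained the upper bound $(19-\sqrt{73})/4\approx2.614$. To our knowledge, neither side of (1.1) has been improved since [2].

**Theorem 1.1.** *Every planar convex body $K$ satisfies $d(K)\le 13/6$.*

This shortens the interval (1.1) from about $0.132$ to about $0.049$. It does not determine $\lambda(3)$.

As in [2], we begin with an inscribed triangle of largest area. Its ratio can be as large as $9/4$, so it has to be moved. The difficulty is that the outer triangle then touches $K$ at new points, about which little is known. We deal with one of the three new contacts by keeping a side of the inner triangle parallel to a suitable chord. The area bound alone then controls that contact. The other two are handled either by a fixed point argument or by a direct estimate.

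Section 2 sets up coordinates and describes the motion. A largest triangle cuts three caps off $K$. Section 3 treats the case where one cap is shallow, and Section 4 treats the case where all three are deep. The lemmas are proved in Appendix A. The only outside result that we use is Kakutani's theorem, which is stated in Appendix B.

## 2. Geometry of a largest triangle

For points in $\mathbb R^2$ we write $[x,y]=x_1y_2-x_2y_1$ and
$$[x,y,z]=[y-x,z-x]=[x,y]+[y,z]+[z,x].$$
The latter is twice the signed area of the triangle $xyz$.

**Lemma 2.1.** *Let $0,p,q\in K$, and set*
$$N(p,q)=\max_{z\in K}\,[z,p]+\max_{z\in K}\,[p-q,z]+\max_{z\in K}\,[q,z].$$
*Then $N(p,q)>0$ unless $p=q=0$. If $[p,q]>0$, then the triangle with vertices $0,p,q$ has ratio $N(p,q)/[p,q]$.*

Fix a triangle $T_0\subseteq K$ of largest area, and label its vertices $a,b,c$ in any order. After an affine transformation we have
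$$a=(0,0),\qquad b=(1,0),\qquad c=(0,1),$$
and maximality says that
$$[x,y,z]\le1\qquad\text{for all }x,y,z\in K. \tag{2.1}$$
In particular, each $z\in K$ satisfies
$$z_1\le1,\qquad z_2\le 1,\qquad z_1+z_2\ge0. \tag{2.2}$$
The three *caps* of $K$ are
$$K_a=K\cap\{z_1+z_2\ge1\},\qquad K_b=K\cap\{z_1\le0\},\qquad K_c=K\cap\{z_2\le0\}.$$
Their *depths* are the maxima over $K$ of $z_1+z_2-1$, of $-z_1$ and of $-z_2$, respectively. By Lemma 2.1, the ratio of $T_0$ is $1$ plus the sum of the three depths.

Consider any two points
$$r=(1-\xi,\,-\gamma)\in K_c,\qquad s=(-\beta,\,1-\zeta)\in K_b .$$
By (2.2), the numbers $\beta,\gamma,\xi,\zeta$ are nonnegative, with $\gamma+\xi\le1$ and $\beta+\zeta\le1$. Put $k=\beta\gamma-\xi\zeta$ and
$$
\begin{aligned}
D_1&=[r,b,s]=\gamma+\xi+k=\gamma(1+\beta)+\xi(1-\zeta),\\
D_2&=[r,c,s]=\beta+\zeta+k=\beta(1+\gamma)+\zeta(1-\xi).
\end{aligned}\tag{2.3}
$$
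Both numbers lie in $[0,1]$. We abbreviate
$$t=\beta+\zeta,\qquad C=\gamma-\zeta,\qquad \Delta=D_2-D_1=t-\gamma-\xi .$$
These quantities satisfy
$$k=Ct+\zeta\Delta,\qquad \xi+\zeta=t-C-\Delta,\qquad \beta+\gamma=t+C. \tag{2.4}$$

We now slide $b$ towards $r$ and $c$ towards $s$. For $u,v\in[0,1]$, let
$$p=b+u(r-b),\qquad q=c+v(s-c). \tag{2.5}$$
These points lie in $K$, and
$$[p,q]=1-u\xi-v\zeta-kuv,\qquad [r,p]=(1-u)\gamma,\qquad [q,s]=(1-v)\beta. \tag{2.6}$$
Define
$$F(u,v)=\tfrac{13}{6}[p,q]-[r,p]-[q,s]-\max_{z\in K}\,[p-q,z].$$
If $r$ and $s$ attain the first and third maxima in Lemma 2.1, then $F(u,v)=\frac{13}{6}[p,q]-N(p,q)$.

The next lemma bounds $F$ in terms of $r$ and $s$ alone. It uses the polynomials
$$h(y)=\left(\tfrac12-y\right)\left(\tfrac13+y\right),\qquad f=t\,h(C)-(1+C)\zeta\Delta .$$

**Lemma 2.2.** *Suppose that $\Delta\ge0$, $D_2>0$ and $(1-u)D_1=(1-v)D_2$. Then $p-q$ is a nonnegative multiple of $r-s$, and $D_2F(u,v)\ge\Phi(u)$, where*
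$$\Phi(u)=(1-u)f+uD_2\left(\tfrac16-\tfrac76(\xi+\zeta+k)\right)+\tfrac{13}{6}u(1-u)kD_1 .$$

The regular pentagon illustrates both cases of our argument.

**Example 2.3.** Let $\tau=(\sqrt5-1)/2$, $r=(1,-\tau)$ and $s=(-\tau,1)$. The pentagon $arbcs$ is affinely regular. Its largest triangle $abc$ has depths $0,\tau,\tau$ and ratio $\sqrt5\approx2.236$. The motion (2.5) with $u=v=\tau^2$ lowers the ratio to $1+\sqrt5/2$.

Replacing $b$ by the midpoint of $br$ gives another largest triangle. Its depths are $\tau/2,\tau,\tau/2$. So all three caps can be deep even when the ratio exceeds $13/6$.

## 3. Fixed points for a shallow cap

Suppose that one cap is shallow. We keep the opposite vertex and move the other two.

**Theorem 3.1.** *If $K_a$ has depth at most $1/6$, then some triangle $T\subseteq K$ with vertex $a$ satisfies $\lambda_K(T)\le13/6$.*

We shall choose the targets $r,s$ in (2.5) so that they are also the contact points of the resulting triangle. For this we need a good motion for every possible pair of targets. When $\beta+\gamma\le1$, no motion is needed. The remaining pairs are covered by the following lemma.

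**Lemma 3.2.** *If $\beta+\gamma\ge1$ and $\Delta\ge0$, then $k\ge0$, $D_2>0$, and at least one of $\Phi(0)$ and $\Phi(1/4)$ is nonnegative.*

*Proof of Theorem 3.1.* For $(r,s)\in K_c\times K_b$ with $\beta+\gamma\ge1$, set
$$S(r,s)=\bigl\{(u,v)\in[0,1]^2:\ (1-u)D_1=(1-v)D_2\ \text{ and }\ F(u,v)\ge0\bigr\}.$$
We claim that $k\ge0$ and that $S(r,s)$ is nonempty and convex. Exchanging the two coordinates of $\mathbb R^2$, we may assume $\Delta\ge0$. Lemma 3.2 gives $k\ge0$ and $D_2>0$. So the equation in $S(r,s)$ defines a line of nonnegative slope, on which each $u\in[0,1]$ determines a value $v\in[0,1]$. Lemmas 2.2 and 3.2 show that $S(r,s)$ is nonempty. By (2.6), $F$ is the sum of $-\frac{13}{6}kuv$ and a concave function. Hence
$$F\text{ is concave along every line with a nonnegative direction vector.} \tag{3.1}$$
This proves the claim.

If $\beta+\gamma\le1$, then the hypothesis on $K_a$ gives
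$$F(0,0)=\tfrac{13}{6}-\beta-\gamma-\max_{z\in K}(z_1+z_2)\ge0. \tag{3.2}$$
Define
$$
\Gamma(r,s)=\begin{cases}
\{(0,0)\}&\text{if }\beta+\gamma<1,\\
\operatorname{conv}\bigl(S(r,s)\cup\{(0,0)\}\bigr)&\text{if }\beta+\gamma=1,\\
S(r,s)&\text{if }\beta+\gamma>1.
\end{cases}
$$
In the middle case, $\Gamma(r,s)$ is the union of the segments from $(0,0)$ to the points of $S(r,s)$. Thus (3.1) and (3.2) imply that $F\ge0$ on $\Gamma(r,s)$ in all three cases.

The graph of $S$ is compact, since $F$ is continuous in $(r,s,u,v)$. The graph of $\Gamma$ is the union of three compact sets: the graph of $S$, the set $\{\beta+\gamma\le1\}\times\{(0,0)\}$, and the set of points $(r,s,\chi w)$ with $\beta+\gamma=1$, $w\in S(r,s)$ and $0\le\chi\le1$. So it is closed.

Now consider the compact convex set $X=K_c\times K_b\times[0,1]^2$. To a point $(r,s,u,v)\in X$, with $p,q$ as in (2.5), we assign the set
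$$\operatorname*{argmax}_{z\in K_c}\,[z,p]\ \times\ \operatorname*{argmax}_{z\in K_b}\,[q,z]\ \times\ \Gamma(r,s).$$
These sets are nonempty and convex, and the assignment has a closed graph. By Theorem B.1 it has a fixed point $(r,s,u,v)$.

The point $r$ maximizes $[z,p]$ over all of $K$. Indeed, let $z\in K$ with $z_2>0$. Since $p_2\le0$, the inequalities (2.2) give
$$[z,p]=z_1p_2-z_2p_1\le-z_2(p_1+p_2)\le0=[a,p],$$
and $a\in K_c$. By symmetry, $s$ maximizes $[q,z]$ over all of $K$. Therefore
$$\tfrac{13}{6}[p,q]-N(p,q)=F(u,v)\ge0.$$
If $p=q=0$, then $u=v=1$ and $\beta=\gamma=0$, which contradicts $(u,v)\in\Gamma(r,s)$. Hence $N(p,q)>0$, and so $[p,q]>0$. By Lemma 2.1, the triangle $apq$ has ratio at most $13/6$. $\square$

## 4. Three deep caps

In the remaining case it suffices to move one vertex, and the motion is explicit.

**Theorem 4.1.** *If all three caps have depth at least $1/6$, then some triangle $T\subseteq K$ that shares at least two vertices with $T_0$ satisfies $\lambda_K(T)\le13/6$.*

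In this section, $r\in K_c$, $s\in K_b$ and $m\in K_a$ are points where the depths are attained. Thus $\gamma$ and $\beta$ are the depths of $K_c$ and $K_b$. We write $\alpha$ for the depth of $K_a$. The triangle $T_0$ itself works if the depths sum to at most $7/6$. After relabeling its vertices, we may therefore assume
$$\tfrac16\le\alpha\le\beta,\qquad \tfrac16\le\gamma\le\beta,\qquad \alpha+\beta+\gamma>\tfrac76. \tag{4.1}$$
We are still free to exchange the labels $a$ and $c$. This preserves (4.1). It exchanges $r$ with $m$, $\gamma$ with $\alpha$, and $\zeta$ with $\zeta'=1-\beta-\zeta$.

**Lemma 4.2.** *Under the assumptions (4.1), we have $\Delta\ge0$, $\beta>1/2$ and $\alpha+\gamma\le1/(1+\beta)$.*

We shall slide either $c$ or $a$ towards $s$. The choice is governed by the polynomial
$$P(\gamma,\zeta)=(\beta+\zeta)\,h(\gamma-\zeta)-\theta\bigl((1-\theta)\zeta+\beta(1-\beta-\beta\gamma)\bigr),\qquad\text{where }\theta=\beta+\zeta-\gamma .$$
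Here $\beta$ is regarded as a fixed parameter.

**Lemma 4.3.** *Let $\frac12\le\beta\le1$ and $\alpha,\gamma\ge\frac16$, with*
$$\tfrac76-\beta\le\alpha+\gamma\le\tfrac1{1+\beta}.$$
*If $\zeta,\zeta'\ge0$ and $\zeta+\zeta'=1-\beta$, then $P(\gamma,\zeta)\ge0$ or $P(\alpha,\zeta')\ge0$.*

*Proof of Theorem 4.1.* By Lemmas 4.2 and 4.3, we can choose the labels $a$ and $c$ so that $P(\gamma,\zeta)\ge0$. Lemma 4.2, applied with these labels, gives $\Delta\ge0$. We also have $D_2>0$ by (2.3), and $1-\xi\ge\gamma>0$. Since $\Delta+\xi=\theta=t-\gamma\le1$, we get
$$0\le\Delta\le\frac{\Delta}{1-\xi}\le\theta\le1. \tag{4.2}$$

Take $u=0$ and $v=\Delta/D_2$ in (2.5), and let $T$ be the triangle $abq$. It is nondegenerate, because $[b,q]=1-v\zeta\ge\beta>0$. Lemma 2.2 yields $D_2F(0,v)\ge f$. The point $r$ maximizes $[z,b]=-z_2$ over $K$, so Lemma 2.1 gives
$$[b,q]\left(\tfrac{13}{6}-\lambda_K(T)\right)=F(0,v)-\max_{z\in K}\,[q,z-s]. \tag{4.3}$$

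It remains to estimate the last term. By (2.3),
$$q=\Bigl(1-\frac{\Delta}{1-\xi}\Bigr)c+\frac{v\beta}{1-\xi}\,(c-r),$$
and both coefficients are nonnegative by (4.2). Let $z\in K$. The definition of depth and (2.1) give
$$[c,z-s]=-z_1-\beta\le0,\qquad [c-r,z-s]=[r,c,z]-D_2\le1-D_2 .$$
Hence $[q,z-s]\le v\beta(1-D_2)/(1-\xi)$. It follows that $D_2$ times the right-hand side of (4.3) is at least
$$f-\frac{\beta\Delta(1-D_2)}{1-\xi}
=t\,h(C)-(1-\theta)\zeta\Delta-\beta(1-\beta-\beta\gamma)\frac{\Delta}{1-\xi}.$$
Here we used (2.3) and $1+C-\beta=1-\theta$. The inequality $D_2\le1$ implies $1-\beta-\beta\gamma\ge0$. By (4.2), the last expression is therefore at least $P(\gamma,\zeta)\ge0$. $\square$

*Proof of Theorem 1.1.* If some cap of $T_0$ has depth at most $1/6$, label the opposite vertex $a$ and apply Theorem 3.1. Otherwise apply Theorem 4.1. $\square$

The constant $13/6$ is dictated by the present section. At $\beta=\frac12$, $\alpha=\gamma=\frac13$ and $\zeta=\zeta'=\frac14$, the depths sum to $7/6$ and both values of $P$ in Lemma 4.3 vanish. A smaller constant would require a sharper estimate or a different motion near this configuration.

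## Appendix A. Proofs

*Proof of Lemma 2.1.* The three linear functions of $z$ in $N(p,q)$ sum to zero. Unless $p=q=0$, one of them is nonconstant, and its maximum exceeds its value at any interior point of $K$. Hence $N(p,q)>0$.

If $[p,q]>0$, then the barycentric coordinates of $z$ with respect to $0,p,q$ are
$$1-\frac{[p-q,z]}{[p,q]},\qquad-\frac{[q,z]}{[p,q]},\qquad-\frac{[z,p]}{[p,q]} .$$
The smallest positive homothet of the triangle that contains $K$ is the set where each coordinate is at least its minimum over $K$. Its ratio is $1$ minus the sum of the three minima, which equals $N(p,q)/[p,q]$. $\square$

*Proof of Lemma 2.2.* We have $vD_2=\Delta+uD_1$, and
$$p-q=(1-u\xi+v\beta,\ -1-u\gamma+v\zeta),\qquad r-s=(1+\beta-\xi,\ -1-C).$$
Expanding with (2.3) gives the identities
$$
\begin{aligned}
D_2+\beta\Delta&=t(1+\beta-\xi), &\qquad \beta D_1-\xi D_2&=k(1+\beta-\xi),\\
D_2-\zeta\Delta&=t(1+C), & \gamma D_2-\zeta D_1&=k(1+C).
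\end{aligned}\tag{A.1}
$$
They show that $p-q=\rho\,(r-s)$ with $\rho=(t+uk)/D_2$. This factor is nonnegative, because $t+uk=(1-u)t+uD_2$.

Every point $z$ satisfies $[r-s,z]=[r,z,s]+[r,s]$. Taking $z=b$ gives $[r,s]=1+C-D_1$. Using $[r,p,s]=(1-u)D_1$ and (2.1), we obtain
$$[p,q]=[p-q,p]=\rho\,(1+C-uD_1),\qquad \max_{z\in K}\,[p-q,z]\le\rho\,(2+C-D_1).$$
Together with (2.6), this yields
$$D_2F(u,v)\ge(t+uk)\left(\tfrac16+\tfrac76C+D_1-\tfrac{13}{6}uD_1\right)-(1-u)(\gamma D_2+\beta D_1).$$
The right-hand side is a polynomial of degree at most two in $u$, and the coefficient of $u^2$ is $-\frac{13}{6}kD_1$. By (A.1) and (2.4), its value at $u=0$ is
$$t\left(\tfrac16+\tfrac76C\right)-k(1+C)=f.$$
Its value at $u=1$ is $D_2\bigl(\frac16-\frac76(D_1-C)\bigr)$, where $D_1-C=\xi+\zeta+k$. Hence it equals $\Phi(u)$. $\square$

*Proof of Lemma 3.2.* We have $t\le1$ and $t+C\ge1$, so $C\ge0$. By (2.4),
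$$t-C\ge\zeta+\Delta\ge0,\qquad k\ge Ct\ge0,\qquad D_2=t(1+C)+\zeta\Delta\le1. \tag{A.2}$$
Thus $t\ge\frac12$ and $D_2>0$. Moreover, $C\le t\le1/(1+C)$, which implies $C<\frac23$.

First let $C\le\frac14$. Then $h(C)\ge\frac7{48}$. Since $t\ge1-C$, the last relation in (A.2) gives $\zeta\Delta\le C^2$. Therefore
$$\Phi(0)=f\ge\tfrac34\cdot\tfrac7{48}-\tfrac54\cdot\tfrac1{16}>0.$$

From now on let $C\ge\frac14$. By (A.2), we have $\zeta\Delta\le(t-C)^2/4$. The function $(t-C)^2/t$ increases for $t\ge C$, and $t\le1/(1+C)$. Consequently
$$f\ge t\,\psi(C),\qquad\text{where }\ \psi(C)=h(C)-\tfrac14(1-C-C^2)^2 .$$
The function $\psi$ is concave for $C\ge0$, because $\psi''(C)=-3C^2-3C-\frac32$. Its values
$$\psi\left(\tfrac14\right)=\tfrac7{48}-\tfrac{121}{1024},\qquad \psi\left(\tfrac9{20}\right)=\tfrac{47}{1200}-\tfrac14\left(\tfrac{139}{400}\right)^2$$
are positive. So $\Phi(0)>0$ for $\frac14\le C\le\frac9{20}$.

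Finally let $\frac9{20}\le C<\frac23$. Substituting $D_1=D_2-\Delta$ and $\xi+\zeta=t-C-\Delta$ gives
$$4\Phi\left(\tfrac14\right)=3f+D_2W+\Delta\left(\tfrac76t-\tfrac{11}{24}k\right),\qquad\text{where }\ W=\tfrac16+\tfrac{11}{24}k-\tfrac76(t-C).$$
The last summand is nonnegative, since $k\le\beta\gamma\le t$. From $k\ge Ct$ and $t\le1/(1+C)$ we get
$$(1+C)W\ \ge\ \omega(C):=-1+\tfrac{43}{24}C+\tfrac76C^2 .$$
Here $\omega(C)\ge\omega(\frac9{20})=\frac{17}{400}>0$. Since $D_2\ge t(1+C)$, it follows that
$$4\Phi\left(\tfrac14\right)\ge t\bigl(3\psi(C)+\omega(C)\bigr).$$
The function $3\psi+\omega$ is concave for $C\ge0$, as its second derivative is at most $-\frac92+\frac73$. It is positive at $\frac9{20}$, and its value at $\frac23$ is $\frac{11}{54}$. Hence $\Phi(\frac14)>0$. $\square$

*Proof of Lemma 4.2.* Write $m=(1-\eta,\,1-\eta')$, so that $\eta+\eta'=1-\alpha$. Put $\xi'=1-\gamma-\xi$. The numbers $\eta,\eta',\xi',\zeta'$ are nonnegative by (2.2). We have $\Delta=\xi'-\zeta'$, and exchanging the labels $a$ and $c$ turns $\Delta$ into $\Delta'=\eta'-\zeta$.

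Expansion gives three expressions for the same area:
$$
\begin{aligned}
{}[r,m,s]&=(\alpha+\gamma)(1+\beta)+\xi\Delta'+\eta\Delta+\xi\eta\\
&=(\alpha+\beta)(1+\gamma)+\zeta(1-\alpha-\xi)-\eta'\Delta\\
&=(\beta+\gamma)(1+\alpha)+\zeta'(\xi-\eta)+\xi'(\alpha+\eta-\beta).
\end{aligned}\tag{A.3}
$$
We shall also use the identity $(\frac76-y)(1+y)=1+h(y)$.

We first show that $(\alpha+\beta)(1+\gamma)>1$. If $\gamma\le\frac12$, this follows from $\alpha+\beta>\frac76-\gamma$ and $h(\gamma)\ge0$. If $\gamma>\frac12$, it follows from $\alpha+\beta\ge\frac16+\gamma>\frac23$. By symmetry, $(\beta+\gamma)(1+\alpha)>1$.

Suppose that $\Delta<0$. If $\xi\le1-\alpha$, then the second line of (A.3) exceeds $1$. If $\xi>1-\alpha$, then $\xi>\eta$. Since $\zeta'>\xi'$, we get
$$\zeta'(\xi-\eta)+\xi'(\alpha+\eta-\beta)\ge\xi'(\xi+\alpha-\beta)\ge0,$$
so the third line exceeds $1$. Both cases contradict (2.1). Hence $\Delta\ge0$, and by symmetry $\Delta'\ge0$.

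The first line of (A.3) now gives $(\alpha+\gamma)(1+\beta)\le1$. As $\alpha+\gamma>\frac76-\beta$, this forces $h(\beta)<0$, that is, $\beta>\frac12$. $\square$

*Proof of Lemma 4.3.* Put $\delta=-h(\beta)\ge0$ and
$$G(\gamma,\zeta)=\beta^2-\beta+\tfrac16+(1-\beta)\left(2\beta+\tfrac12\right)\gamma-\left(\tfrac76-\beta\right)\zeta .$$
Since $\gamma-\zeta=\beta-\theta$, we have $h(\gamma-\zeta)=-\delta+\theta\,(2\beta-\frac16-\theta)$. Substituting this into $P$ gives
$$P(\gamma,\zeta)=\theta\,G(\gamma,\zeta)+\delta\gamma(3\theta-1). \tag{A.4}$$
The hypotheses $\alpha+\gamma\ge\frac76-\beta$ and $\zeta+\zeta'=1-\beta$ imply
$$G(\gamma,\zeta)+G(\alpha,\zeta')\ge\left(\beta-\tfrac12\right)\left(2\beta^2-\tfrac{11}{6}\beta+\tfrac12\right)\ge0,$$
because the quadratic factor has negative discriminant. By symmetry we may assume $G(\gamma,\zeta)\ge0$. If $\theta\ge\frac13$, then (A.4) gives $P(\gamma,\zeta)\ge0$.

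Suppose now that $\theta<\frac13$. Then
$$0\le\zeta<\zeta_1:=\gamma-\beta+\tfrac13,\qquad \beta-\tfrac13<\gamma\le\gamma_1:=\frac1{1+\beta}-\frac16 .$$
By (A.4), $P$ is a quadratic in $\zeta$ with leading coefficient $\beta-\frac76<0$. So it suffices to check the two values $\zeta=\zeta_1$ and $\zeta=0$.

At the first of these,
$$3P(\gamma,\zeta_1)=G(\gamma,\zeta_1)=\tfrac12\beta-\tfrac29+\gamma\left(-2\beta^2+\tfrac52\beta-\tfrac23\right).$$
For fixed $\gamma\in[0,1]$, the right-hand side is concave in $\beta$. Its values at $\beta=\frac12$ and $\beta=1$ are $\frac1{36}+\frac\gamma{12}$ and $\frac5{18}-\frac\gamma6$, and both are positive.

At the second,
$$\frac{P(\gamma,0)}{\beta}=h(\gamma)-(\beta-\gamma)(1-\beta-\beta\gamma).$$
This is concave in $\gamma$. Its values at $\gamma=\beta-\frac13$ and $\gamma=\gamma_1$ are
$$-\tfrac23\beta^2+\tfrac{19}{18}\beta-\tfrac13\qquad\text{and}\qquad\frac{(2\beta-1)(15\beta^2+25\beta-16)}{36(1+\beta)} .$$
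The former is concave in $\beta$, with values $\frac1{36}$ at $\beta=\frac12$ and $\frac1{18}$ at $\beta=1$. In the latter, both factors of the numerator are nonnegative for $\beta\ge\frac12$. Hence $P(\gamma,0)\ge0$. $\square$

## Appendix B. The fixed point theorem

Suppose that $\Psi$ assigns to each point $x$ of a set $X$ a subset $\Psi(x)\subseteq X$. The *graph* of $\Psi$ is the set of pairs $(x,y)$ with $y\in\Psi(x)$. A *fixed point* of $\Psi$ is a point $x$ with $x\in\Psi(x)$.

**Theorem B.1** (Kakutani [3]). *Let $X\subset\mathbb R^n$ be nonempty, compact and convex. If every set $\Psi(x)$ is nonempty and convex, and the graph of $\Psi$ is closed, then $\Psi$ has a fixed point.*
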